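\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Tube Classes over a Single Vanishing Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clemens conjectured that the tube classes over one primitive vanishing cycle form a subgroup of finite index in the middle primitive homology of a smooth projective variety. Zhang proved this for hypersurfaces in $\mathbb P^4$. We prove the conjecture in all even dimensions, with the sharp bound $2$ for the index. In odd dimensions we obtain the whole integral primitive homology for every hypersurface section of degree at least two of an arbitrary smooth projective variety, and for every variety embedded by a product of two very ample line bundles. The proofs use the monodromy action on Lefschetz thimbles.
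\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Consider a smooth connected complex projective variety $X\subset\mathbb P^N$ of dimension $n\ge1$. Put $L=\mathcal O_X(1)$, and let $Y=X\cap H$ be a smooth hyperplane section. Homology has integer coefficients unless we say otherwise. Two groups escape the Lefschetz hyperplane theorem:
\[
H_{n-1}(Y)_{van}=\ker\big(H_{n-1}(Y)\to H_{n-1}(X)\big),\quad
H_n(X)_{prim}=\coker\big(H_n(Y)\to H_n(X)\big).
\]

The tube mapping relates them. Let $\mathbb O^{sm}$ be the space of hyperplanes transverse to $X$. A vanishing class $v$ carried around a loop $g\in\pi_1(\mathbb O^{sm},H)$ sweeps out a class $\tau_g(v)\in H_n(X,Y)$. If $g_*v=v$, this class lies in $H_n(X)_{prim}$. Throughout the introduction we assume, as in \cite{Schnell}, that $H_{n-1}(Y,\Q)_{van}\neq0$.

\begin{theorem}[Schnell \cite{Schnell}]
The classes $\tau_g(v)$, for all pairs with $g_*v=v$, generate a subgroup of finite index in $H_n(X)_{prim}$.
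\end{theorem}

Now fix a \emph{primitive vanishing cycle} $\delta$, that is, a monodromy translate of the class of the vanishing sphere of a nodal hyperplane section. The tube mapping over $\delta$ is the homomorphism
\begin{equation}\label{eq:tube}
\Phi^v_*:\{g\in\pi_1(\mathbb O^{sm},H)\mid g_*\delta=\delta\}\to H_n(X)_{prim},\qquad g\mapsto\tau_g(\delta).
\end{equation}

\begin{conjecture}[Clemens, see \cite{Zhang}]\label{conj}
The image of \eqref{eq:tube} has finite index.
\end{conjecture}

Fu \cite{Fu} treated curves, and asked whether the index is one in that case. Zhang proved surjectivity for cubic threefolds \cite{ZhangCubic}, and finiteness of the index for all hypersurfaces of degree at least three in $\mathbb P^4$ \cite{Zhang}. Hypersurfaces of higher dimension are left open there, beginning with cubic fivefolds.

Our first result settles the conjecture in even dimensions.

\begin{theorem}\label{thm:even}
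If $n$ is even, the image of \eqref{eq:tube} has index at most $2$. For a smooth quartic surface in $\mathbb P^3$ the index equals $2$.
\end{theorem}

In odd dimensions we obtain surjectivity over $\Z$, torsion included.

\begin{theorem}\label{thm:odd}
Let $n$ be odd. The map \eqref{eq:tube} is surjective in each of the following cases.
\begin{itemize}
\item[(1)] $X$ is a divisor in a smooth projective variety $W\subset\mathbb P^N$, and $\mathcal O_W(X)$ is a tensor product of two very ample line bundles. For example, $X$ is cut out on an arbitrary $W$ by a hypersurface of degree at least $2$.
\item[(2)] $L$ is a tensor product of two very ample line bundles.
\item[(3)] The monodromy group on $H_{n-1}(Y,\Q)$ is finite. For example, $X$ is a curve.
\item[(4)] Some hyperplane section has an isolated singular point that is not simple, simple elliptic or hyperbolic, that is, not of type $A$, $D$, $E$ or $T_{p,q,r}$.
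\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $n$ be odd. The map \eqref{eq:tube} is surjective for
\begin{itemize}
\item[(a)] every smooth complete intersection;
\item[(b)] every smooth projective variety, after any Veronese re-embedding of degree $d\ge2$;
\item[(c)] every nondegenerate $X$ of codimension at least $11$ containing a point $o$ such that no hyperplane is tangent to $X$ along a curve through $o$.
\end{itemize}
\end{corollary}

We work with Lefschetz thimbles in $H_n(X,Y)$ rather than with their boundaries. The tube classes over $\delta$ are exactly the differences of thimbles bounded by $\delta$. So the problem is to decide which translations preserve the set of thimbles, and this can be approached through the vanishing lattices of Janssen \cite{Janssen} and Ebeling \cite{Ebeling1,Ebeling2}. Sections \ref{sec:even} and \ref{sec:odd} adapt their methods. We give direct proofs, because $H_n(X,Y)$ may have torsion.

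Odd dimensions require two geometric constructions. In Section \ref{sec:nodal} we let $X$ itself acquire a node. Its vanishing sphere then splits into two thimbles, as in Donaldson's matching cycles \cite{AMP}. This already proves Corollary \ref{cor:main}(a), and hence the theorem of \cite{Zhang}. In Section \ref{sec:reducible} we let $Y$ break into two components and apply the first construction to their intersection. Reducible degenerations are used for $X$ in \cite{Zhang}, and for hypersurface sections in the monodromy computations of \cite{OS,BS}.

\subsection*{The Remaining Cases}
We do not prove Conjecture \ref{conj} for every embedding of odd dimension. Our arguments need either a deformation of $X$ or a sufficiently singular hyperplane section, unless the monodromy is finite. We cannot guarantee either one for an arbitrary embedding, for instance for an arbitrary threefold in $\mathbb P^5$ or $\mathbb P^6$.

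\section{Thimbles and the Tube Mapping}

Write $P=H_n(X)_{prim}$, $M=H_n(X,Y)$ and $V=H_{n-1}(Y)_{van}$, so that
\[
0\to P\to M\xrightarrow{\partial}V\to0
\]
is exact. We write $M(X,L)$, and so on, when the variety has to be specified. The group $\pi_1(\mathbb O^{sm},H)$ acts on $M$; let $\Gamma\subset\operatorname{Aut}(M)$ be its image. Transporting a relative cycle adds to it the trace of its boundary, so
\begin{equation}\label{eq:transport}
g_*x=x+\tau_g(\partial x),\qquad x\in M.
\end{equation}

\begin{definition}
Let $X\cap H_0$ have exactly one singular point, a node. In suitable coordinates the nearby members of a pencil through $H_0$ are $\sum z_i^2=t$. For small $t>0$ the real ball $\sum z_i^2\le t$ is a relative cycle. A \emph{thimble} is a class in $M$ obtained by transporting such a ball, with either orientation, along a path in $\mathbb O^{sm}$. The set of thimbles is denoted by $R$.
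\end{definition}

Thus $\partial R$ is the set of primitive vanishing cycles. We recall classical Lefschetz theory in the form we need.

\begin{proposition}\label{prop:lefschetz}
Put $(x,y)=\pm\,\partial x\cdot\partial y$ for $x,y\in M$, with a suitable sign depending only on $n$.
\begin{itemize}
\item[(i)] $R$ generates $M$, and any two thimbles are $\Gamma$-conjugate up to sign.
\item[(ii)] The loop around the nodal section defining $r\in R$ acts by $T_r(x)=x-(x,r)r$. For $n$ even the form is alternating. For $n$ odd it is symmetric and $(r,r)=2$.
\item[(iii)] If $r_1,\dots,r_k$ are the thimbles of a distinguished system of paths in a Lefschetz pencil through $Y$, then the $T_{r_i}$ generate $\Gamma$, and $R=\Gamma\cdot\{\pm r_1,\dots,\pm r_k\}$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (ii) is \eqref{eq:transport} combined with the Picard--Lefschetz formula for $\tau_g$ \cite[\S6]{Lamotke}. Conjugacy holds because the one-nodal sections form a connected set, exactly as in \cite[Proposition 3.23]{Voisin}. Part (iii) then follows from Zariski's theorem \cite[Theorem 3.22]{Voisin}. Finally, let $Y_\infty$ be a second smooth member of the pencil. In the Gysin sequence
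\[
H_n(X\setminus Y_\infty,Y\setminus Y_\infty)\to H_n(X,Y)\to H_{n-2}(Y_\infty,Y\cap Y_\infty)
\]
the first group is generated by the thimbles of the pencil, and the last vanishes by the hyperplane theorem.
\end{proof}

By (iii), the pair $(M,R)$ is the same for all very ample linear subsystems of $|L|$ containing $Y$. It is also \emph{locally constant in smooth families of pairs $(X,Y)$ in $\mathbb P^N$}, because a Lefschetz pencil and its thimbles persist under small deformations; compare \cite[Section 2]{Zhang}.

We will use the following result in both parities.

\begin{lemma}[{\cite[Lemma 6]{Schnell}}]\label{lem:schnell}
If $n$ is even and $V\otimes\Q\ne0$, there are two primitive vanishing cycles with intersection number $1$.
\end{lemma}

Let $K\subset P$ be the image of \eqref{eq:tube}. Note that $P$ lies in the radical $\rad M$ of the form, and that $\Gamma$ fixes $\rad M$ pointwise. If $n$ is odd and $V\otimes\Q=0$, then $R$ is empty by (ii) and $M=0$ by (i). In that case we put $K=0$.

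\begin{lemma}\label{lem:key}
Suppose $V\otimes\Q\ne0$. Then $R$ is a single $\Gamma$-orbit. An element $z\in\rad M$ is a difference of two thimbles if and only if $R+z=R$. Moreover
\[
K=\{p\in P\mid R+p=R\}.
\]
\end{lemma}

\begin{proof}
For $n$ odd, $T_rr=-r$. For $n$ even, choose thimbles with $(a,b)=1$; then $(T_aT_b)^3a=-a$. So $R$ is one orbit. If $r$ and $r+z$ are thimbles, then $R=\Gamma(r+z)=R+z$. The converse is clear.

Write $\delta=\partial r$ with $r\in R$. By \eqref{eq:transport}, $K$ consists of the classes $g_*r-r$ that lie in $\ker\partial=P$. These are the $p\in P$ with $r+p\in R$.
\end{proof}

\section{Even Dimensions}\label{sec:even}

Let $n$ be even and $V\otimes\Q\neq0$. Choose $a,b\in R$ with $(a,b)=1$. Put $\Lambda=\Z a\oplus\Z b$ and $M_0=\Lambda^\perp$, so that $M=\Lambda\oplus M_0$ and $P\subset M_0$. The transvections $T_a,T_b$ generate $SL(\Lambda)$, acting trivially on $M_0$. This group moves any thimble into $a^\perp=\Z a\oplus M_0$. Hence $\Gamma$ is generated by $SL(\Lambda)$ and the $T_r$ with $r\in R\cap a^\perp$. Since $\Gamma a$ generates $M$, we obtain:
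\begin{itemize}
\item[$(*)$] a subgroup of $M$ that contains $\Lambda$ and is stable under $T_r$ for all $r\in R\cap a^\perp$ equals $M$.
\end{itemize}

Put $\Sigma=\{w\in M_0\mid b+w\in R\}$. Then $K=P\cap\Sigma$ by Lemma \ref{lem:key}. For any primitive vector $h\in\Lambda$ and any $w\in M_0$, we have $h+w\in R$ if and only if $w\in\Sigma$.

\begin{lemma}\label{lem:sigma}
The set $\Sigma$ contains $0$ and generates $M_0$, and $\Sigma+2M_0=\Sigma$. If $w,w'\in\Sigma$ and $(w,w')$ is even, then $w+w'\in\Sigma$.
\end{lemma}

\begin{proof}
Clearly $0\in\Sigma$. For $w\in\Sigma$ and $r\in R\cap a^\perp$, the thimble $T_r(b+w)$ has $b$-coefficient $1$, so it lies in $\Z a+b+\Sigma$. By $(*)$, the elements $a$ and $b+\Sigma$ generate $M$. Thus $\Sigma$ generates $M_0$.

For $w\in a^\perp$ define $E_w(x)=x+(x,a)w+(x,w)a$. Direct computation gives
\[
E_wE_{w'}=T_a^{(w,w')}E_{w+w'},\qquad E_a=T_a^{-2},\qquad T_rE_wT_r^{-1}=E_{T_rw}\quad(r\in R\cap a^\perp).
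\]
So $C=\{w\in a^\perp\mid E_{2w}\in\Gamma\}$ is a subgroup containing $a$ and stable under these $T_r$. Let $r=ka+w$ be a thimble, with $w\in M_0$. Applying $-1\in SL(\Lambda)$ gives the thimble $r'=-ka+w$, and $T_r^{-1}T_{r'}=E_{2kw}$. Therefore $T_rb-b=kr\in C$. By $(*)$ we get $\Z b+C=M$, that is, $C=a^\perp$. For $w\in\Sigma$ and $w'\in M_0$ it follows that
\[
E_{2w'}(b+w)=b+2(w,w')a+w-2w'
\]
is a thimble. Hence $w-2w'\in\Sigma$.

Finally, let $w,w'\in\Sigma$ and $(w,w')=2j$. The thimbles $r=a+w$ and $r'=a+(1-2j)b+w'$ satisfy $(r,r')=1$. So $T_{r'}^{-1}r=2a+(1-2j)b+w+w'$ is a thimble, and $w+w'\in\Sigma$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:even}}
By Lemma \ref{lem:sigma}, $\Sigma$ is the preimage of a subset of $M_0/2M_0$ that satisfies the hypotheses of Lemma \ref{lem:F2} in the appendix. The group $P$ maps into the radical of $M_0/2M_0$. That lemma therefore shows that any two elements of $P\setminus K$ differ by an element of $P\cap\Sigma=K$. So $[P:K]\le2$.

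Now let $X$ be a surface, and put $\xi=\omega_X\otimes L$. An equation for $Y$ identifies $\xi|_Y$ with $\omega_Y$. A spin structure $\sigma$ on $Y$ thus determines a relative Stiefel--Whitney class $w_\sigma\in H^2(X,Y;\F_2)$ lifting $c_1(\xi)\bmod 2$. It also determines a quadratic form $q_\sigma$ on $H_1(Y,\F_2)$ \cite{Johnson}. Changing $\sigma$ by $\lambda\in H^1(Y,\F_2)$ changes both $w_\sigma(x)$ and $q_\sigma(\partial x)$ by $\lambda(\partial x)$. Hence the function
\[
q(x)=w_\sigma(x)+q_\sigma(\partial x),\qquad x\in M,
\]
is independent of $\sigma$. Every loop of hyperplanes lifts to a loop of equations, so $q$ is $\Gamma$-invariant. For $p\in P$ we have $q(x+p)=q(x)+c_1(\xi)\cdot p$. Therefore $c_1(\xi)$ is even on $K$. On a quartic surface, $c_1(\xi)$ is the hyperplane class. It is indivisible in the unimodular lattice $H^2(X)$, so $K\neq P$.\qed

\section{Two Criteria in Odd Dimensions}\label{sec:odd}

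In this section $n=2m+1$. The form on $M$ is even, because $M$ is generated by vectors of square $2$.

\begin{proposition}\label{prop:definite}
If the vanishing cohomology of $Y$ has Hodge type $(m,m)$, then $K=P$.
\end{proposition}

\begin{proof}
We may assume $R\ne\emptyset$. By the Hodge--Riemann relations $M/\rad M$ is a definite lattice, and the image of $R$ is a root system generating it. Lift a set of simple roots to thimbles, and let $M'$ be their span. Then $M=M'\oplus\rad M$. Every root is conjugate to a simple root under the simple reflections. So every thimble has the form $r+z$ with $r\in R\cap M'$ and $z\in\rad M$. The elements $z$ that occur generate $\rad M$, since $R$ generates $M$. Each satisfies $R+z=R$ by Lemma \ref{lem:key}. Thus $R+P=R$.
\end{proof}

In the indefinite case we use a variant of Ebeling's completeness condition \cite{Ebeling1}.

\begin{definition}
An \emph{Ebeling configuration} for $(X,L)$ consists of $\alpha,\beta_1,\beta_2\in R$ and $e_1,e_2\in M$ such that
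\[
\alpha+\Z e_1+\Z e_2\subset R,\qquad \det\big((\beta_i,e_j)\big)=\pm1.
\]
\end{definition}

\begin{proposition}\label{prop:config}
If $(X,L)$ has an Ebeling configuration, then $K=P$.
\end{proposition}

\begin{proof}
For $e,w\in M$ with $(e,e)=(e,w)=0$, consider the Eichler transformation
\[
E(e,w)x=x+(x,e)w-(x,w)e-\tfrac12(w,w)(x,e)e.
\]
One has $E(e,w)E(e,w')=E(e,w+w')$ and $gE(e,w)g^{-1}=E(ge,gw)$ for $g\in\Gamma$. If $r$ and $r+e$ are thimbles, then $T_rT_{r+e}=E(e,r)$. These are formal identities, so they hold in the presence of torsion.

All vectors in $\alpha+\Z e_1+\Z e_2$ have square $2$, which forces $(e_i,e_j)=(\alpha,e_i)=0$. After a change of basis of $\Z e_1+\Z e_2$, the matrix $((\beta_i,e_j))$ is the identity. The group $\Gamma$ contains $E(e_1,\alpha)$ and $E(e_1,\alpha+e_2)$, hence also $E(e_1,e_2)$. This last element sends $\beta_2$ to $\beta_2-e_1$, so $\beta_2+\Z e_1\subset R$. We may therefore arrange $(\beta_1,\beta_2)=0$, and we get $E(e_1,\beta_2)\in\Gamma$.

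Put $f_i=\beta_i-e_i$. Then $U_i=\Z e_i\oplus\Z f_i$, for $i=1,2$, are orthogonal hyperbolic planes. We have shown that $E(e_1,w)\in\Gamma$ for all $w\in U_2$. Conjugating by $T_{\beta_1}$, which sends $e_1$ to $-f_1$, gives $E(f_1,w)\in\Gamma$ as well. Let $\Gamma_0$ be the group generated by these elements. It fixes $(U_1\oplus U_2)^\perp$ pointwise. Under the identification
\[
ae_1+df_1+be_2+cf_2\longmapsto\begin{pmatrix}b&-a\\ d&c\end{pmatrix},
\]
$E(e_1,e_2)$ and $E(f_1,f_2)$ are the two elementary row operations, while $E(e_1,f_2)$ and $E(f_1,e_2)$ are the two elementary column operations. Such operations diagonalize any integer matrix. So $\Gamma_0$ moves any element of $M$ into $U_1^\perp$. Consequently $\Gamma$ is generated by $\Gamma_0$ and the $T_r$ with $r\in R\cap U_1^\perp$.

The subgroup $C=\{w\in U_1^\perp\mid E(e_1,w)\in\Gamma\}$ is stable under these $T_r$ and contains $U_2$. Hence $U_1\oplus C$ is stable under these $T_r$ and under $\Gamma_0$, and so under $\Gamma$. It contains $\beta_1$, so it equals $M$. Thus $C=U_1^\perp\supset P$. For every $p\in P$ we conclude that $\beta_1+p=E(e_1,p)\beta_1$ is a thimble.
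\end{proof}

\section{Tube Classes from Nodal Degenerations}\label{sec:nodal}

Let $n$ be odd. Let $W$ be a smooth projective variety of dimension $n+1$, with very ample line bundles $A$ and $L$, and let $X\in|A|$ be smooth.

\begin{proposition}\label{prop:matching}
The group $K(X,L)$ contains the image of $\ker(H_n(X)\to H_n(W))$. More precisely, the image in $M(X,L)$ of any primitive vanishing cycle of $(W,A)$ is a difference of two thimbles.
\end{proposition}

\begin{proof}
The kernel is generated by the primitive vanishing cycles of $(W,A)$. By Lemma \ref{lem:key} it suffices to prove the second assertion. Since $(M,R)$ is locally constant in families, we need only treat the vanishing sphere on a divisor close to a one-nodal one.

Let $\{a_0=0\}\in|A|$ have a single node $o$. Choose $\ell_0\in H^0(W,L)$ general among the sections vanishing at $o$. Then $\{a_0=\ell_0=0\}$ is smooth away from $o$, and the Hessian of $a_0$ at $o$ is nondegenerate on $\ker d\ell_0$. Choose sections $a_1$ of $A$ and $\ell_1$ of $L$ not vanishing at $o$. The Morse lemma with parameter $\ell_0/\ell_1$ gives coordinates near $o$ in which
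\[
a_0/a_1=z_0^2+z_1^2+\dots+z_n^2,
\]
where $z_0$ is a function of $\ell_0/\ell_1$ alone. So the level sets of $z_0$ are cut out by members of $|L|$.

Take $X=\{a_0=\eta a_1\}$ with $\eta>0$ small. Its vanishing sphere is the real sphere $\sum z_i^2=\eta$. For $t\in[-\sqrt\eta,\sqrt\eta]$, the section $z_0=t$ of $X$ is smooth outside the chart. Inside the chart it is
\[
z_1^2+\dots+z_n^2=\eta-t^2.
\]
It is therefore smooth for $|t|<\sqrt\eta$ and has a single node for $t=\pm\sqrt\eta$. Taking the section $t=0$ as $Y$, the hemispheres $z_0\ge0$ and $z_0\le0$ are thimbles. Oriented so as to have the same boundary, they differ by the vanishing sphere.
\end{proof}

To reach the classes that survive in $W$, we exchange the two line bundles.

\begin{proposition}\label{prop:symmetry}
Let $X'\in|L|$ be smooth and transverse to $X$. Then
\[
P(X,L)/K(X,L)\cong P(X',A)/K(X',A).
\]
\end{proposition}

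\begin{proof}
Use $Y=X\cap X'$ as the hyperplane section of both varieties, and mark with a prime the objects attached to $(X',A)$. By the hyperplane theorem, $j:M\to H_n(W,Y)$ is surjective and maps $P$ onto the image $\bar P$ of $H_n(W)$. By the sequence of the triple $(W,X,Y)$, its kernel is the image of $\ker(H_n(X)\to H_n(W))$. This lies in $K$ by Proposition \ref{prop:matching}. The same holds for $j':M'\to H_n(W,Y)$.

If $R$ or $R'$ is empty, then $H_n(W,Y)=0$ and both quotients vanish. Otherwise $R=j^{-1}(jR)$, and
\[
P/K\cong\bar P/\{p\in\bar P\mid jR+p=jR\}.
\]
It remains to prove that $jR=j'R'$.

The transverse pairs of smooth divisors $(X,X')$ form a Zariski open subset $\mathcal B\subset|A|\times|L|$, over which $jR$ and $j'R'$ are locally constant. A loop of smooth hyperplane sections of $X$ can be perturbed so that $X'$ stays smooth. Hence $jR$ is a single orbit of $\pi_1(\mathcal B)$, and by symmetry so is $j'R'$. It suffices to find one common element at one point of $\mathcal B$.

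The dual variety of $X$ in $|L|$ is an irreducible hypersurface. By biduality it differs from the dual variety of $W$. So there is a smooth $X_0'\in|L|$ such that $X\cap X_0'$ has a single node $o$. Let $B\subset W$ be a small ball around $o$, and take $X'$ close to $X_0'$ and transverse to $X$. Then $B\cap Y$ is the Milnor fiber of the node. Moving $X'$ back to $X_0'$ gives a thimble of $(X,L)$ inside $B$. Alternatively, we can move $X$ slightly, in a pencil with no base point at $o$, until it is tangent to $X'$. This gives a thimble of $(X',A)$ inside $B$. Each of the two generates
\[
H_n(B,B\cap Y)\cong\tilde H_{n-1}(B\cap Y)\cong\Z,
\]
so they agree up to sign in $H_n(W,Y)$.
\end{proof}

\section{Reducible Hyperplane Sections}\label{sec:reducible}

The goal of this section is the following alternative.

\begin{theorem}\label{thm:alternative}
Let $n=2m+1$, and let $L=L_1\otimes L_2$ with $L_1$ and $L_2$ very ample. Then the vanishing cohomology of $Y$ has type $(m,m)$, or $(X,L)$ has an Ebeling configuration.
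\end{theorem}

For $n=1$ the first case holds, so let $n\ge3$. Given sections $s_1,s_2,s$ of $L_1,L_2,L$, put
\[
D_i=\{s_i=0\},\qquad S=D_1\cap D_2,\qquad Z=S\cap\{s=0\},\qquad Y_\eps=\{s_1s_2=\eps s\}.
\]
Call the triple $(s_1,s_2,s)$ \emph{admissible} if the schemes $D_1,D_2,S,Z$ are smooth of the expected dimensions. Admissible triples form a nonempty Zariski open set. The variety $S$ is connected, of odd dimension $n-2$, and $Z$ is a hyperplane section of $(S,L)$. We take $Y=Y_\eps$ with $\eps>0$ small, and proceed in three steps.

\subsection*{Step 1. Thimbles Coming from $S$.}
Let $\mathcal N$ be the total space of $(L_1\oplus L_2)|_S$, with points $(y,u,v)$, where $y\in S$. Choose a $C^\infty$ retraction $\rho$ of a neighborhood of $S$ onto $S$, and isomorphisms $L_i\cong\rho^*(L_i|_S)$ that are the identity along $S$. The maps
\[
\phi_\eps=(\rho,\ s_1/\sqrt\eps,\ s_2/\sqrt\eps)
\]
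identify a neighborhood of $S$ with open sets that exhaust $\mathcal N$ as $\eps\to0$. The equation of $Y_\eps$ becomes $uv=s\circ\phi_\eps^{-1}$. On compact sets it converges, with all derivatives, to the equation of
\[
Q=\{uv=s(y)\}\subset\mathcal N.
\]

For small $\eps$, a singular point of $Y_\eps$ must be near $S$. There $s_1,s_2$ are part of a coordinate system, and differentiating the equation shows that $s_1,s_2=O(\eps)$ at such a point. So the singular points of $Y_\eps$ can accumulate only at singular points of $Q$, which are the singular points of $Z$. In particular $Y_\eps$ is smooth for small $\eps>0$, uniformly on compact sets of admissible triples. Pushing compact cycles from $Q$ to $\phi_\eps(Y_\eps)$ by a small isotopy defines a map $H_n(\mathcal N,Q)\to H_n(X,Y_\eps)$.

Choose Hermitian metrics on the $L_i$, and let $\mathbb D\to S$ be the unit disk bundle of $L_1|_S$. For $w\in L_1$, let $\bar w\in L_1^{-1}$ be its metric dual. Define
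\[
\theta:\mathbb D\to\mathcal N,\qquad\theta(y,w)=\big(y,\ |s(y)|^{1/2}w,\ |s(y)|^{-1/2}s(y)\bar w\big),
\]
extended continuously by $(y,0,0)$ over $Z$. It sends $\partial\mathbb D\cup\mathbb D|_Z$ into $Q$. With the Thom isomorphism we obtain
\[
\iota:M(S,L)=H_{n-2}(S,Z)\cong H_n(\mathbb D,\partial\mathbb D\cup\mathbb D|_Z)\xrightarrow{\theta_*}H_n(\mathcal N,Q)\to M(X,L).
\]
The auxiliary choices are unique up to homotopy and can be made continuously along a path. So $\iota$ commutes with transport along paths of admissible triples.

\begin{lemma}\label{lem:iota}
The map $\iota$ sends thimbles to thimbles and preserves the forms.
\end{lemma}

\begin{proof}
Fix $s_1$ and $s_2$. The sections of $L$ on $X$ embed $S$, so they produce all the thimbles of $(S,L)$. By transport it suffices to consider the local thimble $r$ of a pencil $s=s^0+ts^\infty$, where the divisor of $s^0|_S$ has a single node $o$ and $s^\infty(o)\ne0$.

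Near $o$, trivialize $L$ by $s^\infty$, and trivialize $L_1,L_2$ compatibly. Take coordinates $(y,s_1,s_2)$ with $s^0|_S=-\sum y_i^2$, and make the auxiliary choices standard in this chart. Fix a small $t_0>0$. Then $r$ is the real ball $\sum y_i^2\le t_0$, and $\theta$ carries the disk bundle over it to
\[
\{y\text{ real},\ v=\bar u,\ |u|^2+\textstyle\sum y_i^2\le t_0\}.
\]
This is the standard thimble of the Morse function $uv+\sum y_i^2$.

In the rescaled chart, $Y_\eps$ is the level $t$ of a holomorphic function $uv+\sum y_i^2+O(\sqrt\eps)$. For small $\eps$ this function has one critical point near the origin, and it is nondegenerate. By the discussion above, the sections $Y_\eps$ with $|t|\le t_0$ have no other singular point. Hence $\iota r$ is a thimble.

The circle $|t|=t_0$ acts on $M(S,L)$ by $T_r$ and on $M(X,L)$ by $T_{\iota r}$. Compatibility with transport gives $(x,r)\,\iota r=(\iota x,\iota r)\,\iota r$, and so $(x,r)=(\iota x,\iota r)$. Thimbles generate $M(S,L)$, so $\iota$ preserves the forms.
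\end{proof}

\subsection*{Step 2. Thimbles Crossing from $D_1$ to $D_2$.}
For $c\in H_{n-2}(S)$, we also write $\iota c$ for the image under $\iota$ of its class in $H_{n-2}(S,Z)$.

\begin{lemma}\label{lem:beta}
Let $\gamma\in H_{n-2}(S)$ be a primitive vanishing cycle of $(D_1,L_2)$. There is a thimble $\beta$ of $(X,L)$ such that $(\beta,\iota c)=\gamma\cdot c$ for all $c\in H_{n-2}(S)$.
\end{lemma}

\begin{proof}
The assertion is preserved by transport along paths of admissible triples, and by a change of sign of $\gamma$. Admissibility is a Zariski open condition, so these paths realize the whole monodromy of $(D_1,L_2)$. It is thus enough to treat one $\gamma$ for one triple, with $s_1$ fixed.

By biduality, as in the proof of Proposition \ref{prop:symmetry}, there is a section $s_2^0$ of $L_2$ whose divisor is smooth and meets $D_1$ in a variety with a single node $o$. Choose a section $s_2^\infty$ of $L_2$ with $s_2^\infty(o)\ne0$, and a general $s$. Near $o$, trivialize $L_2$, $L$ and $L_1$ by $s_2^\infty$, $s$ and $s/s_2^\infty$. The Morse lemma with parameter $u=s_1$ gives coordinates $(u,y_1,\dots,y_{n-1})$ with
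\[
s_2^0=\psi(u)+\textstyle\sum y_i^2,\qquad\psi(0)=0,\quad\psi'(0)\neq0.
\]
Fix a small $t>0$ and put $s_2=s_2^0-ts_2^\infty$. The triple $(s_1,s_2,s)$ is admissible. Let $\gamma$ be the real sphere $\{u=0,\ \sum y_i^2=t\}$ in $S$. In the chart, $Y_\eps$ is given by
\[
h(u)+u\textstyle\sum y_i^2=\eps,\qquad h(u)=u(\psi(u)-t).
\]

Near $0$ the function $h$ is a double cover with one critical point $u_*\ne0$. Its critical value $\eps_*$ is asymptotic to $-t^2/(4\psi'(0))$ as $t\to0$. Multiplying $s$ by a constant of modulus one, we may assume $\eps_*>0$. The triple $(s_1,s_2^0,s)$ is admissible away from $o$. So, if $t$ was chosen small enough, $Y_\eps$ is smooth outside the chart for $0<\eps\le\eps_*$. Inside the chart, the only singularity in this range is a node of $Y_{\eps_*}$ at $(u_*,0)$.

Let $\beta$ be the thimble of this node along the real segment. Put $I_\eps=h^{-1}([\eps,\eps_*])$. This is an arc through $u_*$, and $I_0$ is a smooth arc with one end at $u=0$. The boundary of $\beta$ in $Y_\eps$ is represented by
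\[
b_\eps=\Big\{(u,y)\ \Big|\ u\in I_\eps,\ y\in\sqrt{(\eps-h(u))/u}\cdot\mathbb S^{n-2}\Big\},
\]
where $\mathbb S^k$ denotes the real unit sphere. Indeed, in the Morse coordinates $\sqrt{h(u)-\eps_*}$ and $\sqrt u\,y_i$, this set is the standard sphere $\sqrt{\eps-\eps_*}\cdot\mathbb S^{n-1}$.

On $b_\eps$ we have $s_1=u$ and $s_2=\eps/u$. Where both are $O(\sqrt\eps)$,
\[
(\eps-h(u))/u=\eps/u-\psi(u)+t\longrightarrow t\qquad(\eps\to0).
\]
Let $\zeta$ be the tangent direction of $I_0$ at $0$. It follows that $\phi_\eps(b_\eps)$ converges smoothly, on compact subsets of $\mathcal N$, to the properly embedded cylinder
\[
\{(y,u,v)\mid y\in\gamma,\ u\in\zeta\,\mathbb R_{>0},\ v=1/u\}\subset Q.
\]
Over $S\setminus Z$ the hypersurface $Q$ is a $\mathbb C^*$-bundle, and the cylinder consists of one ray over each point of $\gamma$. The class $\partial\iota c$ is represented by the compact cycle $\theta(\partial\mathbb D|_c)$, which consists of one circle over each point of $c\setminus Z$. In each fiber the ray meets the circle once, transversely. Hence $(\beta,\iota c)=\pm\gamma\cdot c$, with a sign independent of $c$. Replace $\beta$ by $-\beta$ if necessary.
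\end{proof}

\subsection*{Step 3. Hodge Numbers.}
Let $F$ be one of $Y,D_1,D_2,S,Z$, and let $d=\dim F$. Put $V_F=H^d(F,\Q)/H^d(X,\Q)$. By the hyperplane theorem, $V_Y$ is isomorphic to the vanishing cohomology for $(X,L)$, and $V_Z$ to that for $(S,L)$. Likewise $V_S$ is isomorphic to the vanishing cohomology for both $(D_1,L_2)$ and $(D_2,L_1)$.

\begin{lemma}\label{lem:hodge}
If $V_S=0$ and $V_Z$ has type $(m-1,m-1)$, then $V_Y$ has type $(m,m)$.
\end{lemma}

\begin{proof}
For a pure Hodge structure $G$ put $[G]=\sum_p\dim G^{p,q}z^p$, and let $\chi(F)=\sum_k(-1)^k[H^k(F)]$. This is the $\chi_y$-genus at $y=-z$. Hirzebruch's functional equation \cite[\S11.3]{Hirzebruch} reads
\[
\chi(Y)=\chi(D_1)+\chi(D_2)-(1+z)\chi(S)+z\chi(Z).
\]
With $h_k=[H^k(X)]$, the Lefschetz theorems give
\[
\chi(F)=\sum_{k<d}(-1)^k(1+z^{d-k})h_k+(-1)^d\big(h_d+[V_F]\big).
\]
On substituting, all the $h_k$ cancel except for the term $h_{n-1}-zh_{n-3}$. This term plus $[V_{D_1}]$ equals $[H^{n-1}(D_1)_{prim}]$. Thus
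\begin{equation}\label{eq:hodge}
[V_Y]=[H^{n-1}(D_1)_{prim}]+[V_{D_2}]+(1+z)[V_S]+z[V_Z].
\end{equation}

If $V_S=0$, the forms on $M(D_1,L_2)$ and $M(D_2,L_1)$ vanish, so the monodromy on these groups is trivial. By Proposition \ref{prop:lefschetz}(i) both groups are cyclic. Hence each $H^{n-1}(D_i,\Q)_{prim}$ has dimension at most one, and therefore has type $(m,m)$. The same holds for $V_{D_2}$, which embeds in $H^{n-1}(D_2,\Q)_{prim}$. So the right side of \eqref{eq:hodge} is an integer multiple of $z^m$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:alternative}}
We use induction on the odd number $n$. Suppose first that $V_S\ne0$. The variety $D_1$ has even dimension, so Lemma \ref{lem:schnell} gives primitive vanishing cycles $\gamma_1,\gamma_2\in H_{n-2}(S)$ of $(D_1,L_2)$ with $\gamma_1\cdot\gamma_2=1$. Apply Proposition \ref{prop:matching} to the divisor $S\subset D_1$. Together with Lemma \ref{lem:key}, it gives a thimble $r$ of $(S,L)$ such that all elements of $r+\Z\gamma_1+\Z\gamma_2$ are thimbles. Put $\alpha=\iota r$ and $e_i=\iota\gamma_i$, and let $\beta_i$ be the thimble attached to $\gamma_i$ by Lemma \ref{lem:beta}. Then $\alpha+\Z e_1+\Z e_2\subset R$ by Lemma \ref{lem:iota}. The matrix $(\beta_i,e_j)=\gamma_i\cdot\gamma_j$ has determinant $1$. This is an Ebeling configuration.

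Now suppose that $V_S=0$. If $(S,L)$ has an Ebeling configuration, its image under $\iota$ is one for $(X,L)$. If not, $V_Z$ has type $(m-1,m-1)$ by induction, and Lemma \ref{lem:hodge} applies.\qed

\subsection*{Proof of Theorem \ref{thm:odd}}
Case (2) follows from Theorem \ref{thm:alternative} and Propositions \ref{prop:definite} and \ref{prop:config}.

In case (1), put $A=\mathcal O_W(X)$, and let $X'$ be a general hyperplane section of $W$. Case (2) gives $K(X',A)=P(X',A)$. Now apply Proposition \ref{prop:symmetry}.

In case (3), the vanishing cohomology has type $(m,m)$ by \cite[Proposition 3.4]{Deligne}, so Proposition \ref{prop:definite} applies.

In case (4) we use the singular point in the manner of Beauville \cite{Beauville}. Let $\Lambda$ be its Milnor lattice, with the sign chosen so that vanishing cycles have square $2$. Ebeling proved that, for a singularity as in (4), $\Lambda$ contains an orthogonal sum $A_2\oplus U_1\oplus U_2$ with $U_i$ hyperbolic planes, and that every $v\in\Lambda$ with $(v,v)=2$ and $(v,\Lambda)=\Z$ is a vanishing cycle; see \cite{Ebeling1} and \cite[Chapter 5]{Ebeling2}. Let $\alpha\in A_2$ be a root, let $e_i,f_i$ be the standard basis of $U_i$, and put $\beta_i=e_i+f_i$. Then $\beta_1$, $\beta_2$ and all elements of $\alpha+\Z e_1+\Z e_2$ are vanishing cycles, and $((\beta_i,e_j))$ is the identity matrix.

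Let $B\subset X$ be a Milnor ball, and take $Y$ close to the singular section. The map $\Lambda\cong H_n(B,B\cap Y)\to M$ preserves the forms. A general pencil through $Y$ with base locus away from $B$ is a Lefschetz pencil, and on $B$ it is a Morsification of the singularity. Choosing distinguished paths that avoid its other critical values, we see that a distinguished basis of $\Lambda$ maps into $R$. Applying reflections, all vanishing cycles map into $R$. So $(X,L)$ has an Ebeling configuration, and Proposition \ref{prop:config} applies.\qed

\subsection*{Proof of Corollary \ref{cor:main}}
For (a), deformation invariance lets us assume that $X$ is a hypersurface section of a smooth complete intersection $W$. Then $H_n(W)=0$, and Proposition \ref{prop:matching} suffices. Part (b) is a special case of Theorem \ref{thm:odd}(2).

For (c) we may assume $n\ge3$. By hypothesis, any hyperplane section singular at $o$ has an isolated singularity there. If $n\ge5$, the linear forms singular at $o$ on $X$ form a vector space of dimension $N-n\ge11$. Quadratic forms of corank at least $4$ form a cone of codimension $10$. So some hyperplane section has corank at least $4$ at $o$, whereas the singularities $A,D,E,T_{p,q,r}$ have corank at most $3$.

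If $n=3$, the linear forms vanishing to order three at $o$ on $X$ form a space of dimension at least $N-9\ge5$. For some nonzero one, both basic invariants of the cubic term vanish, so that term does not define a plane cubic with at worst nodes. But the only singularities of corank $3$ in the list are of type $T_{p,q,r}$, and their tangent cones are cubics with at worst nodes. In both cases Theorem \ref{thm:odd}(4) applies.\qed

\section*{Appendix: A Lemma over $\F_2$}

The following lemma takes the place of Janssen's classification of vanishing lattices over $\F_2$ \cite{Janssen} in the proof of Theorem \ref{thm:even}.

\begin{lemma}\label{lem:F2}
Let $G$ be an $\F_2$-vector space with an alternating form. Let $\Sigma\subset G$ be a spanning set that contains $0$ and the sum of any two of its elements that are orthogonal. If $p\in\rad G$ and $p\notin\Sigma$, then $\rad G\subset\Sigma\cup(\Sigma+p)$.
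\end{lemma}

\begin{proof}
Write $p=w_1+\dots+w_k$ with $w_i\in\Sigma$ and $k$ minimal. Then $(w_i,w_j)=1$ for $i\ne j$. Since $(p,w_1)=0$, the number $k$ is odd, and so $k\ge3$.

Let $u\in\Sigma$. Since $(u,p)=0$, it is orthogonal to at least one $w_i$. Suppose that, after renumbering, it is orthogonal to $w_1$ and $w_3$ but not to $w_2$. Adding $w_1,w_2,w_3$ in turn shows that $u'=u+w_1+w_2+w_3\in\Sigma$. Then $p=u+u'+w_4+\dots+w_k$ contradicts minimality. So $u$ is orthogonal either to exactly one $w_i$ or to all of them. Let $\Sigma'$ be the set of elements of the second kind. If $u$ is orthogonal only to $w_i$, then $u+w_i\in\Sigma'$. Hence $\Sigma'$ and the $w_i$ span $G$.

Let $y,y'\in\Sigma'$. If $(y,y')=0$, then $y+y'\in\Sigma'$. Otherwise $y+w_1$ and $y'+w_2$ are orthogonal elements of $\Sigma$. Their sum $v\in\Sigma$ is orthogonal to $w_i$ exactly when $i\ge3$. This forces $k=3$, and $y+y'+p=v+w_3\in\Sigma'$. Therefore $G'=\Sigma'\cup(\Sigma'+p)$ is a subspace, and it is orthogonal to every $w_i$.

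An element of $\rad G$ can now be written as $\sum_{i\in J}w_i+y$ with $y\in G'$. Pairing with $w_j$ shows that $|J\setminus\{j\}|$ is even for every $j$. So $J$ is empty or equal to $\{1,\dots,k\}$, and the element lies in $G'$.
\end{proof}

\end{document}
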